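# Uniformly Valid Confidence Intervals for Mediation Analysis with Censored Survival Data and Any Number of Mediators

Claude

*Autonomous unpublished manuscript*

## Abstract

Under an accelerated failure time (AFT) model, the indirect effect of an exposure is a sum of products of regression coefficients. The product method estimates it consistently from censored data, but the usual confidence interval is not uniformly valid, because the product is singular where both sets of coefficients vanish. We prove that inverting the likelihood ratio removes this problem without any correction. For every function that is affine in each of two independent Gaussian estimators, the likelihood ratio statistic is stochastically no larger than $\chi^2_1$. This holds at every parameter value, for all covariance matrices and in every dimension. We obtain uniformly valid inference for direct, indirect and total effects and for the proportion mediated, with any number of mediators. Combined with a rank estimator, the method needs no resampling and no model for the error or censoring distribution. In the Gaussian limit, its expected length is optimal up to a constant at every parameter value. For uncensored normal data, we give a version valid in finite samples. For effects that pass through $m$ regressions, $\lceil m/2\rceil$ degrees of freedom suffice, and linear growth in $m$ is unavoidable.

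## Background

Mediation analysis separates the part of an exposure effect that passes through intermediate variables from the part that does not.$^{1,2}$ With an AFT model for the outcome and a linear model for the mediator, the natural indirect effect is a product of two coefficients.$^{3}$ Fulcher, Tchetgen Tchetgen and Williams$^{4}$ showed that censoring can bias the competing difference method. They recommended the product method and computed its standard error by the delta method.$^{5}$

This leaves open how to report uncertainty. The gradient of the product vanishes when the exposure does not affect the mediators and the mediators do not affect the outcome. At such points, Wald and likelihood ratio statistics have nonstandard limits.$^{6,7}$ Near them, the limits depend on local parameters that cannot be consistently estimated. Investigators rarely know that they are far from this region, so they need coverage that holds uniformly over the coefficients.

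Resampling intervals$^{8}$ and likelihood-based intervals$^{9}$ are supported mainly by simulation and pointwise asymptotics. Refined tests of no indirect effect exist for one mediator.$^{10,11}$ Hao and Song$^{12}$ derived pointwise null limits of the likelihood ratio with several mediators, and He, Song and Xu$^{13}$ developed adaptive bootstrap tests. Projecting a joint confidence region is uniformly valid, but with $k$ mediators it uses $2k$ degrees of freedom. The curvature bounds of Andrews and Mikusheva$^{14}$ improve on projection when the null set is not too curved.

The closest work we know is by Bei and Navjeevan,$^{15}$ who invert a minimum distance statistic for degenerate functionals. They give sufficient conditions for the $\chi^2_1$ cutoff in two-parameter problems, such as a single product, and propose bootstrap critical values otherwise. We therefore claim no novelty for the Gaussian inequality with one mediator, although we include a self-contained proof.

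In this paper we prove that one degree of freedom suffices for any number of mediators and arbitrary covariance matrices within the two regressions. The second generality matters for survival data. In an uncensored homoscedastic linear model, the covariance of the outcome coefficients is essentially proportional to the inverse of that of the mediator coefficients. Censoring destroys this symmetry.

Our proof splits a Gaussian law into two-dimensional Gaussian laws centered on the null set. We borrow the idea of such a decomposition from Klartag,$^{16}$ who used stochastic localization to bound the measure of tubes around complex-analytic sets. His theorem does not cover the real hypersurfaces that arise here. All proofs are in the appendix.

### Notation and Assumptions

Let $A$ be a binary exposure, $M$ a vector of $k$ mediators, $Z$ a vector of baseline covariates, $T$ the event time and $C$ the censoring time. Write $W=(A,M^T,Z^T)^T$. We observe $n$ independent copies of $W$, $\min(T,C)$ and $\Delta=I(T\le C)$. The models are

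$$\log T=\beta_aA+\beta_m^TM+\beta_z^TZ+\varepsilon, \tag{1}$$

$$M=\alpha_0+\alpha_aA+\alpha_zZ+\xi. \tag{2}$$

Here $\varepsilon$ absorbs the intercept and is independent of $(W,C)$, and $E(\xi\mid A,Z)=0$. Censoring may depend on $W$ in any way. Under the identifying assumptions of Fulcher et al.,$^4$ applied to the mediators jointly, the natural direct effect on mean log survival is $\beta_a$ and the natural indirect effect is $\alpha_a^T\beta_m$.

Let $\theta=(\theta_1,\theta_2)$, where $\theta_1$ contains the parameters of the mediator model and $\theta_2$ those of the outcome model. We call a real function $\psi$ *bi-affine* if it is affine in each block when the other is fixed:

$$\psi(\theta)=c_0+g_1^T\theta_1+g_2^T\theta_2+\theta_1^TB\theta_2 .$$

The direct, indirect and total effects are all bi-affine.

Throughout, $N$ is standard normal, the nominal coverage is $1-\eta$, and $P(|N|>q)=\eta$. Given an estimator $\hat\theta$ with estimated covariance $\hat\Gamma=\mathrm{diag}(\hat\Gamma_1,\hat\Gamma_2)$, define the *profile interval*

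$$I_\psi=\{\psi(\vartheta):(\vartheta-\hat\theta)^T\hat\Gamma^{-1}(\vartheta-\hat\theta)\le q^2\}. \tag{3}$$

It covers $\psi(\theta)$ exactly when $D\le q$, where

$$D^2=\min\{(\vartheta-\hat\theta)^T\hat\Gamma^{-1}(\vartheta-\hat\theta):\psi(\vartheta)=\psi(\theta)\}.$$

By the *Gaussian model* we mean that $\hat\theta$ is normal with mean $\theta$ and known, positive definite, block diagonal covariance $\Gamma=\hat\Gamma$. In that model $D^2$ is the likelihood ratio statistic, and (3) is the profile likelihood interval with the ordinary $\chi^2_1$ cutoff.

### Validity of the Profile Interval

The delta-method interval already fails in the Gaussian model. Suppose there is one mediator and each coefficient is $\sqrt2$ standard errors from zero. For nominal error rates $0.05$, $0.01$ and $5\times10^{-8}$, the actual error rates exceed $0.053$, $0.028$ and $0.008$, respectively. Such coefficients exist at every sample size. Our main result shows that the profile interval never undercovers.

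**Result 1.** *In the Gaussian model, for every bi-affine $\psi$, every $\theta$ and every $t\ge0$,*

$$P_\theta(D\le t)\ \ge\ P(|N|\le t). \tag{4}$$

*The dimensions and covariances of the two blocks are arbitrary. If $\psi$ is not constant, the infimum over $\theta$ of the left side equals the right side. Thus the smallest coverage of $I_\psi$ is exactly $1-\eta$.*

The endpoints of (3) optimize a quadratic over an ellipsoid. This is a trust-region problem, which can be solved globally by standard methods.$^{17}$

Let $\lambda$ be the largest singular value of $\hat\Gamma_1^{1/2}B\hat\Gamma_2^{1/2}$. Each endpoint lies within $q^2\lambda/2$ of the corresponding delta-method endpoint. For a fixed number of mediators this distance is of order $1/n$, so nothing is lost to first order at regular parameter values. Widening the delta-method interval by $q^2\lambda/2$ on each side also gives a valid interval in closed form.

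Near the singularity, no valid interval can be shorter by more than a constant factor.

**Result 2.** *In the Gaussian model, let $\psi$ be bi-affine and let $s(\theta)$ be the standard deviation of $\psi(\hat\theta)$. Then*

$$E_\theta\,\mathrm{length}(I_\psi)\le(2\sqrt2\,q+q^2)\,s(\theta)\quad\text{for every }\theta.$$

*If $\eta\le1/4$, every interval $J$ with coverage at least $1-\eta$ at all parameter values satisfies*

$$E_\theta\,\mathrm{length}(J)\ge s(\theta)/200\quad\text{for every }\theta.$$

For estimators that are only asymptotically normal, let $\mathcal P_n$ be a class of laws. We require that, along every sequence $P_n\in\mathcal P_n$, there be positive definite block diagonal matrices $\Gamma_n$ such that:

- **(R1)** $|\Gamma_n^{-1/2}(\hat\theta-\theta)-G_n|\to0$ in probability, for standard normal vectors $G_n$ on a possibly enlarged probability space.
- **(R2)** $\Gamma_n^{-1/2}\hat\Gamma\,\Gamma_n^{-1/2}$ converges to the identity in probability, in operator norm.

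In fixed dimension, (R1) is ordinary asymptotic normality along the sequence. These conditions concern the regression coefficients and do not involve their product.

**Result 3.** *Assume (R1) and (R2).*

*(a) The dimension of $\theta$ may depend on $n$. With the infimum taken over all $P\in\mathcal P_n$ and all bi-affine $\psi$,*

$$\liminf_{n\to\infty}\ \inf_{P,\psi}\ P\{\psi(\theta)\in I_\psi\}\ge1-\eta. \tag{5}$$

*(b) Let the dimension be fixed, let $\theta$ range over a compact set $\Theta$, and let the eigenvalues of $n\Gamma_n$ be bounded away from zero and infinity. Fix a function $\psi$ that is twice continuously differentiable near $\Theta$. Suppose that at each critical point in $\Theta$ its Hessian is nonzero and has zero diagonal blocks. Then (5) holds for this $\psi$.*

## Applications

**Censored data with unspecified errors.** Estimate (2) by least squares with the sandwich covariance. Estimate $\beta=(\beta_a,\beta_m^T,\beta_z^T)^T$ by the Gehan rank estimator,$^{18,19}$ with the covariance estimator given in the appendix. Fix the dimension of $W$ and a constant $K$. Let $\mathcal P(K)$ contain all laws satisfying (1), (2) and the following conditions:

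- $E|W|^6\le K$.
- The density $f$ of $\varepsilon$ is twice continuously differentiable, with $\int(|f'|+|f''|)\le K$.
- Four matrices have smallest eigenvalue at least $1/K$: the second moment matrix of $(1,A,Z)$, the variance of the least squares score, and the Gehan slope and variance matrices $H$ and $V$ defined in the appendix.

**Result 4.** *For these estimators, (5) holds over $\mathcal P(K)$.*

The class contains zero and arbitrarily small values of $\alpha_a$ and $\beta_m$. Neither error distribution has a specified form, and censoring may depend on the mediators.

**Other effects.** Adding an interaction $A\beta_{am}^TM$ to (1) changes the indirect effect to $\alpha_a^T(\beta_m+\beta_{am})$. The direct effect at $Z=z$ becomes $\beta_a+\beta_{am}^T(\alpha_0+\alpha_zz)$. Both are bi-affine, and Result 4 applies with $AM$ included in $W$.

For the proportion mediated in (1), put $\psi_p=(1-p)\alpha_a^T\beta_m-p\beta_a$. This vanishes at the true proportion $p$. Hence $\{p:0\in I_{\psi_p}\}$ is a uniformly valid confidence set, however small the nonzero total effect may be.

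Result 3(b) covers other scales. Consider a smooth parametric model with $\xi$ independent of $(A,Z)$. The indirect effect on a survival probability has the form $F(\alpha_a^T\beta_m)-F(0)$, where $F$ depends on parameters other than $\alpha_a$. If $F'>0$, this equals $\alpha_a^T\beta_m$ times a positive smooth function. Its critical points have $\alpha_a=\beta_m=0$, and its Hessian there is a positive multiple of that of $\alpha_a^T\beta_m$.

**Uncensored normal data.** Suppose there is no censoring, $\varepsilon$ is normal with unknown variance $\sigma^2$, and $\xi$ is independent of $(A,Z)$ and normal with unknown nonsingular covariance $\Sigma$. Condition on the design $(1,A,Z)$, assumed to have full column rank $p_0$, and suppose $d=n-p_0-k\ge1$.

Fit both models by least squares. Let $S$ be the residual cross-product matrix of the mediators, $\hat\sigma^2$ the residual mean square of the outcome, and $v_0$ the known constant with $\mathrm{var}(\hat\alpha_a)=v_0\Sigma$. Let $N$, $V_1\sim\chi^2_{d+1}/(d+1)$ and $V_2\sim\chi^2_d/d$ be independent, and define $q_d$ by

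$$P\{|N|>q_d\min(V_1,V_2)^{1/2}\}=\eta.$$

**Result 5.** *Form (3) for $\alpha_a^T\beta_m$ with $\hat\Gamma_1=v_0S/(d+1)$, $\hat\Gamma_2=\hat\sigma^2S^{-1}$ and $q_d$ in place of $q$. Its coverage is at least $1-\eta$ for all parameter values and all such $n$ and $k$.*

The cutoff $q_d$ tends to $q$ as $d\to\infty$, regardless of the number of mediators.

**Mediators in series.** A path-specific effect in a recursive linear system is affine in the coefficients of each regression separately.

**Result 6.** *In the Gaussian model with $m$ independent blocks, let $\psi$ be affine in each block separately.*

*(a) $D^2$ is stochastically no larger than $\chi^2_{\lceil m/2\rceil}$, whatever the block dimensions.*

*(b) For $m=3$, inequality (4) fails for some $\psi$, $\theta$ and $t$.*

*(c) For a product of $m$ scalar coefficients, there are parameter values and a constant $c>0$ such that $P(D^2\ge cm)\to1$ as $m\to\infty$.*

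## Conclusion

The product method can be paired with an interval that needs no knowledge of how close the coefficients are to zero. The correct cutoff is the familiar one-degree-of-freedom cutoff, for one mediator or many. It cannot be lowered, and the resulting length is optimal up to a constant at each parameter value. The inequality also applies outside mediation. For example, the hypothesis $a/b-c/d=\delta$ on two independently estimated ratios is the bi-affine equation $ad-bc-\delta bd=0$.

The results have limits. The interval is conservative near the singularity: with one mediator and both coefficients zero, its Gaussian error rate is $\eta^2$. The guarantee is two-sided and does not divide the error equally between the tails. Result 6 determines the order of the degrees of freedom for long paths, but not the best constant.

Finally, independence of the blocks is essential, as the last example in the appendix shows. It holds asymptotically under censoring because the outcome estimating function has conditional mean zero given $W$. It need not hold under left truncation or a misspecified outcome regression. Consistent estimators computed on disjoint subsamples would restore it, at a cost in precision.

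## Appendix: Uniformly Valid Confidence Intervals for Mediation Analysis with Censored Survival Data and Any Number of Mediators

**An inequality in the plane:** Let $h$ be a harmonic polynomial of degree at most two on $\mathbb R^2$, with $h(0)=0$. We show that a standard normal vector $(N_1,N_2)$ satisfies

$$P\big[\mathrm{dist}\{(N_1,N_2),\{h=0\}\}\le t\big]\ge P(|N|\le t). \tag{A1}$$

Assume $h\not\equiv0$ and $t>0$, since the other cases are trivial. Call a point *covered* if it is within distance $t$ of a zero of $h$. By rotational invariance, it suffices to compare the covered set with the strip $|y|\le t$ on each circle of radius $r$ about the origin.

If $r\le t$, the origin covers the whole circle. If $r>t$, put $w=\arcsin(t/r)\in(0,\pi/2)$. The strip occupies angle $4w$, so we must show that the uncovered points occupy angle at most $2\pi-4w$.

Rescale so that $r^2-t^2=1$, which gives $\cos w=1/r$. The squared distance between $r(\cos\phi,\sin\phi)$ and $(\cos\phi',\sin\phi')$ is $t^2+2-2r\cos(\phi-\phi')$. Hence each zero of $h$ on the unit circle covers all directions within angle $w$ of it.

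On the unit circle, $h$ is a nonzero trigonometric polynomial with mean zero. It therefore has finitely many zeros, and at least two. If the gaps between them have angles $\ell_i$, the uncovered angle is at most $\sum_i(\ell_i-2w)_+$. This sum is at most $2\pi-4w$ if two or more gaps exceed $2w$. It is also at most $2\pi-4w$ if no more than one gap exceeds $2w$ and every gap is at most $2\pi-2w$.

It remains to treat a gap longer than $2\pi-2w$. After a rotation and a change of sign, this gap is $|\phi|<\pi-\nu$ with $0<\nu<w$, and $h$ is positive on it. Put $c=\cos\nu$. The part of $h$ that is even in $y$ is a linear combination of $x$ and $x^2-y^2$, and it vanishes at $(-c,\pm\sin\nu)$. Therefore, for some $\kappa$,

$$\tfrac12\{h(x,y)+h(x,-y)\}=\kappa\{(1-2c^2)x-c(x^2-y^2)\}.$$

The points $(0,\pm1)$ lie in the gap, so $\kappa>0$. The point $(1,0)$ also lies in the gap, so $1-2c^2>c$. Thus

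$$x_0=(1-2c^2)/c>1\qquad\text{and}\qquad h(x_0,0)=0.$$

Now take $Q=r(\cos\phi,\sin\phi)$ with $|\phi|\le\pi$. If $|\phi|\ge\pi-\nu-w$, one of the endpoints of the gap covers $Q$. Otherwise $|\phi|<\pi-2\nu$, so $\cos\phi>1-2c^2>0$. Since $r=1/\cos w>1/c$, we get $r\cos\phi>x_0$. Consequently

$$|Q-(x_0,0)|^2-t^2=1-2x_0r\cos\phi+x_0^2<1-x_0^2<0.$$

The whole circle is therefore covered in this case, which proves (A1).

**Proof of Result 1:** A linear change of coordinates within each block preserves bi-affinity. We may thus take $\hat\theta=(X,Y)$, with $X$ and $Y$ independent and normal with means $a$ and $b$ and identity covariances. Then $D$ is the Euclidean distance from $(X,Y)$ to the level set $\{\psi=\psi(a,b)\}$.

Let $u$ be a unit vector parallel to the gradient of the affine function $\psi(\cdot,b)$. If that gradient is zero, take the first coordinate vector. Set

$$N_1=u^T(X-a),\qquad X^\circ=X-N_1u.$$

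Then $N_1$ is standard normal and independent of $X^\circ$. Because $X^\circ-a$ is orthogonal to $u$, we have $\psi(X^\circ,b)=\psi(a,b)$.

Next let $v=v(X^\circ)$ be a unit vector parallel to the gradient of $\psi(X^\circ,\cdot)$, with the same convention. Set

$$N_2=v^T(Y-b),\qquad Y^\circ=Y-N_2v.$$

Because $Y^\circ-b$ is orthogonal to $v$,

$$\psi(X^\circ,Y^\circ)=\psi(X^\circ,b)=\psi(a,b).$$

Given $X$, the variable $N_2$ is standard normal and independent of $Y^\circ$. The conditional law of $Y^\circ$ depends on $X$ only through $X^\circ$. Hence, given $(X^\circ,Y^\circ)$, the pair $(N_1,N_2)$ is standard normal in the plane.

Condition on $(X^\circ,Y^\circ)$ and define

$$h(x,y)=\psi(X^\circ+xu,\;Y^\circ+yv)-\psi(a,b).$$

This is a linear combination of $x$, $y$ and $xy$, so it is harmonic and vanishes at the origin. The map $(x,y)\mapsto(X^\circ+xu,Y^\circ+yv)$ is an isometry. It sends $(N_1,N_2)$ to $(X,Y)$ and sends the zeros of $h$ into the level set. Thus

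$$D\le\mathrm{dist}\{(N_1,N_2),\{h=0\}\}. \tag{A2}$$

Applying (A1) conditionally and averaging proves (4).

For sharpness, let $\Lambda$ denote $B$ in the standardized coordinates, so that $\lambda=\|\Lambda\|_{\rm op}$. For any point $\vartheta$ and increment $\delta=(\delta_1,\delta_2)$,

$$\psi(\vartheta+\delta)=\psi(\vartheta)+\nabla\psi(\vartheta)^T\delta+\delta_1^T\Lambda\delta_2,\qquad|\delta_1^T\Lambda\delta_2|\le\lambda|\delta|^2/2. \tag{A3}$$

If $\Lambda=0$ and $\psi$ is not constant, $D$ has the law of $|N|$. Otherwise choose $\theta$ with $|\nabla\psi(\theta)|\to\infty$. By (A3), the event $D\le t$ implies

$$|\psi(\hat\theta)-\psi(\theta)|\le t|\nabla\psi(\hat\theta)|+\lambda t^2/2.$$

After division by $|\nabla\psi(\theta)|$, the left side converges in law to $|N|$ and the right side in probability to $t$. This proves sharpness. Taking $\vartheta=\hat\theta$ in (A3) also gives the comparison with the delta-method endpoints.

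**Undercoverage of the delta method:** Let $X$ and $Y$ be independent normal variables with mean $\sqrt2$ and variance one, and put $R^2=X^2+Y^2$. The upper delta-method endpoint is $XY+qR\le R^2/2+qR$. It is below the true product $2$ whenever $R<\rho=(q^2+4)^{1/2}-q$.

The variable $R^2$ is noncentral $\chi^2_2$ with noncentrality $4$. With $x=\rho^2/2$, the first two terms of its Poisson mixture expansion give

$$P(R<\rho)\ge e^{-2}(1-e^{-x})+2e^{-2}\{1-(1+x)e^{-x}\}.$$

Substituting $q=1.960$, $2.576$ and $5.451$ gives the bounds quoted in the text.

**Proof of Result 2:** Use standardized coordinates and put $g=\nabla\psi(\theta)$. By (A3), with $\|\cdot\|_F$ the Frobenius norm,

$$s(\theta)^2=|g|^2+\|\Lambda\|_F^2,\qquad E|\nabla\psi(\hat\theta)|^2=|g|^2+2\|\Lambda\|_F^2.$$

The length of $I_\psi$ is at most $2q|\nabla\psi(\hat\theta)|+q^2\lambda$, which gives the upper bound.

The lower bound uses the standard two-point and random-sign arguments. If $g\ne0$, one of the points $\theta'=\theta\pm g/(2|g|)$ satisfies $|\psi(\theta')-\psi(\theta)|\ge|g|/2$. The total variation distance between $P_\theta$ and $P_{\theta'}$ is at most $1/4$. So, under $P_\theta$, the interval $J$ contains both values with probability at least $1-2\eta-1/4\ge1/4$. Its expected length is therefore at least $|g|/8$.

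If $\Lambda\neq0$, take a singular value decomposition $\Lambda=\sum_i\lambda_iu_iv_i^T$. For independent uniform signs $\zeta_i$, set

$$\theta_\zeta=\theta+\sum_i\zeta_iw_i^{1/2}(u_i,v_i),\qquad w_i=\frac{\lambda_i}{12\|\Lambda\|_F}.$$

By (A3), $\psi(\theta_\zeta)-\psi(\theta)$ equals $\|\Lambda\|_F/12$ plus a symmetric random variable. Under the mixture of the laws $P_{\theta_\zeta}$, the event $\sup J\ge\psi(\theta)+\|\Lambda\|_F/12$ thus has probability at least $(1-\eta)/2\ge3/8$.

The chi-square divergence of this mixture from $P_\theta$ is

$$\prod_i\cosh(2w_i)-1\le e^{1/72}-1,$$

so their total variation distance is below $1/16$. Under $P_\theta$, the same event occurs together with $\psi(\theta)\in J$ with probability at least $3/8-1/16-1/4=1/16$. The expected length is therefore at least $\|\Lambda\|_F/192$. Since $8^2+192^2<200^2$, the two bounds give the result.

**Proof of Result 3:** For (a), take any sequences $P_n$ and $\psi_n$, and standardize so that $\Gamma_n$ is the identity. Let $D_n$ be the distance from $\theta+G_n$ to the level set of $\psi_n$ through $\theta$. Distance to a set is 1-Lipschitz, so (R1) and (R2) give

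$$D\le\{1+o_p(1)\}\{D_n+o_p(1)\}.$$

By Result 1, $\limsup P_n(D>q)\le P(|N|>q-\epsilon)$ for every $\epsilon\in(0,q)$. Let $\epsilon\downarrow0$.

For (b), it suffices to consider subsequences along which $\theta_n\to\theta_*$ and $n\Gamma_n\to\Gamma_*$. Put

$$s_n=n^{-1/2}|\nabla\psi(\theta_n)|+n^{-1},\qquad h_n(x)=\frac{\psi(\theta_n+\Gamma_n^{1/2}x)-\psi(\theta_n)}{s_n}.$$

Along a further subsequence, $n^{-1}/s_n\to\omega\in[0,1]$ and $n^{-1/2}\nabla\psi(\theta_n)/s_n\to g$, with $|g|=1-\omega$. Taylor's theorem gives locally uniform convergence of $h_n$ to

$$h(x)=g^T\Gamma_*^{1/2}x+\tfrac\omega2\,x^T\Gamma_*^{1/2}\nabla^2\psi(\theta_*)\Gamma_*^{1/2}x.$$

If $\omega>0$, then $\theta_*$ is a critical point. In every case, therefore, $h$ is bi-affine and nonzero, with $h(0)=0$. Being harmonic, it takes both signs in every neighborhood of each of its zeros.

By Skorokhod representation, we may suppose that the standardized estimator converges almost surely to a standard normal $G$, and the standardized covariance estimator to the identity. If $\mathrm{dist}(G,\{h=0\})<q$, the open ball of radius $q$ about $G$ contains two points at which $h$ has opposite signs. For large $n$, both lie in the standardized ellipsoid of (3), and $h_n$ has opposite signs at them. The interval then covers $\psi(\theta_n)$. Result 1 and Fatou's lemma complete the proof.

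**Proof of Result 4:** The asymptotic linearity of the Gehan estimator is classical.$^{18,19}$ We verify it along arbitrary sequences in $\mathcal P(K)$, together with the required independence. Constants below depend only on $K$ and the dimension.

Put $e_i(b)=\log\min(T_i,C_i)-b^TW_i$. The estimator $\hat\beta$ minimizes the convex function

$$L(b)=\frac1{n(n-1)}\sum_{i\ne j}\Delta_i\{e_j(b)-e_i(b)\}_+,$$

which has subgradient

$$U(b)=\frac1{n(n-1)}\sum_{i\ne j}\Delta_i(W_i-W_j)I\{e_j(b)>e_i(b)\}.$$

Define

$$k_{ij}(b)=(W_i-W_j)\big[\Delta_iI\{e_j(b)>e_i(b)\}-\Delta_jI\{e_i(b)>e_j(b)\}\big].$$

Let $\varphi_1$ be the conditional expectation of $k_{12}(\beta)$ given the first observation, and let $V=\mathrm{var}(\varphi_1)$.

The covariance estimator is $\hat\Gamma_2=n^{-1}\hat H^{-1}\hat V\hat H^{-T}$. Here $\hat V=n^{-1}\sum_i\hat\varphi_i\hat\varphi_i^T$, with $\hat\varphi_i=(n-1)^{-1}\sum_{j\ne i}k_{ij}(\hat\beta)$. Column $l$ of $\hat H$ is $\sqrt n\{U(\hat\beta+\iota_l/\sqrt n)-U(\hat\beta)\}$, where $\iota_l$ is the $l$th coordinate vector. If a required matrix is singular, take the interval to be $\mathbb R$.

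Let $\bar F$ be the survival function of $\varepsilon$, and put $\gamma_i=\log C_i-\beta^TW_i$ and $d_i=\delta^TW_i$. Conditional on $(W_i,C_i)$ for $i=1,2$, the mean of $k_{12}(\beta+\delta)$ is

$$(W_1-W_2)\int_{-\infty}^{(\gamma_1-d_1)\wedge(\gamma_2-d_2)}\{f(t+d_1)\bar F(t+d_2)-f(t+d_2)\bar F(t+d_1)\}\,dt. \tag{A4}$$

Our conditions bound $f$ and $|f'|$ by $K$. The integrand equals $(d_1-d_2)(f'\bar F+f^2)(t)$ plus a remainder of $L^1$ norm $O(d_1^2+d_2^2)$. Replacing the upper limit by $\gamma_1\wedge\gamma_2$ in the leading term causes an error of the same order. Hence $EU(\beta+\delta)=H\delta+O(|\delta|^2)$, where

$$H=\tfrac12E\Big\{(W_1-W_2)(W_1-W_2)^T\int_{-\infty}^{\gamma_1\wedge\gamma_2}(f'\bar F+f^2)\,dt\Big\}.$$

When $\Delta_1=1$, the indicator $I\{e_2(b)>e_1(b)\}$ can change over $|b-\beta|\le\epsilon$ only if $|\varepsilon_1-e_2(\beta)|\le\epsilon|W_1-W_2|$. Since $f$ is bounded and $\varepsilon_1$ is independent of the other variables in this event,

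$$E\sup_{|b-\beta|\le\epsilon}|k_{12}(b)-k_{12}(\beta)|^2=O(\epsilon). \tag{A5}$$

Pass to a subsequence along which all the population matrices converge. The variance bound for U-statistics and (A5) show that

$$\sqrt n\{U(\beta+x/\sqrt n)-U(\beta)\}\to Hx$$

in mean square, with an error bound uniform over bounded $x$. Integrating along segments, the convex functions

$$n\{L(\beta+x/\sqrt n)-L(\beta)\}-\sqrt n\,x^TU(\beta)$$

converge pointwise in probability to $x^THx/2$. Convexity makes this convergence, and that of the subgradients, uniform on compact sets.$^{20}$ The argmin lemma for convex processes$^{21}$ and the Hájek projection then give

$$\sqrt n(\hat\beta-\beta)=-H^{-1}n^{-1/2}\sum_i\varphi_i+o_p(1).$$

The uniform convergence of the subgradients also gives $\hat H-H\to0$ in probability. At the true $\beta$, the average defining $\hat\varphi_i$ differs from $\varphi_i$ by $O(1/n)$ in mean square. By (A5) and Jensen's inequality, $n^{-1}\sum_i|\hat\varphi_i-\varphi_i|^2\to0$ in probability, and so $\hat V-V\to0$.

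Setting $\delta=0$ in (A4) shows that $E(\varphi_1\mid W_1)=0$. The least squares influence function for (2) is a function of $W_1$, so it is uncorrelated with $\varphi_1$. Both influence functions have uniformly bounded third moments. Lyapunov's theorem gives joint asymptotic normality with block diagonal covariance. The sixth moment bound also makes the least squares sandwich estimator consistent. Thus (R1) and (R2) hold, and Result 3(a) applies.

**Proof of Result 5:** Given $(S,\hat\sigma^2)$, the estimators $\hat\alpha_a$ and $\hat\beta_m$ are independent and normal, with covariances $v_0\Sigma$ and $\sigma^2S^{-1}$. Apply the construction leading to (A2) with these true covariances.

In the original coordinates, the first direction is a nonrandom vector $u_0$, proportional to $\Sigma\beta_m$ when $\beta_m\ne0$. A standardized unit step in this direction has squared length

$$(d+1)\,\frac{u_0^TS^{-1}u_0}{u_0^T\Sigma^{-1}u_0}=\frac1{V_1}$$

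in the estimated metric. Since $S$ is Wishart with $d+k$ degrees of freedom, $V_1\sim\chi^2_{d+1}/(d+1)$.$^{22}$

A standardized unit step in the second block has squared estimated length $1/V_2$, where $V_2=\hat\sigma^2/\sigma^2\sim\chi^2_d/d$ is independent of $S$. The two blocks are orthogonal in both metrics. Hence $D\min(V_1,V_2)^{1/2}$ is at most the planar distance in (A2). Applying (A1) conditionally gives

$$P(D\le q_d)\ge P\{|N|\le q_d\min(V_1,V_2)^{1/2}\}=1-\eta.$$

**Proof of Result 6:** Standardize each block. For (a), the case $m=1$ concerns distance to an affine set, and $m=2$ is Result 1.

For larger $m$, fix blocks $3,\dots,m$ at their true values. Choose measurably a point $(x_1,x_2)$ nearest to $(\hat\theta_1,\hat\theta_2)$ subject to

$$\psi(x_1,x_2,\theta_3,\dots,\theta_m)=\psi(\theta).$$

By Result 1, its squared distance is stochastically at most $\chi^2_1$. Given $(\hat\theta_1,\hat\theta_2)$, the function $\psi(x_1,x_2,\cdot)$ is affine in each remaining block and equals $\psi(\theta)$ at their true values. By induction, the remaining squared distance is conditionally dominated by $\chi^2_{\lceil m/2\rceil-1}$. Adding the two squared distances proves (a).

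For (b), take $\psi=x_1x_2+x_2x_3+x_3x_1=s^2-r^2/2$, where $s=(x_1+x_2+x_3)/\sqrt3$ and $r$ is the distance to the diagonal. Let $\theta$ have $s=\mu>0$ and $r=0$. The level set is a two-sheeted hyperboloid of positive reach. As $t\downarrow0$, the ratio $P(D\le t)/(2t)$ tends to the surface integral over it of the normal density centered at $\theta$.

On the sheet through $\theta$, let $R$ be the distance from $\theta$. The area element is

$$2\pi R\Big\{1-\frac{3(s-\mu)^2}{(3s-\mu)^2}\Big\}^{1/2}dR,$$

compared with $2\pi R\,dR$ for a plane through $\theta$. For $1\le R\le2$ and large $\mu$, the difference $s-\mu$ is of order $1/\mu$. This sheet therefore contributes less than the plane by at least a constant times $\mu^{-4}$. The other sheet contributes $O(e^{-2\mu^2})$. Thus (4) fails for large $\mu$ and small $t$.

For (c), let every coordinate of $\theta$ equal $\mu$. Since $E|1+N/\mu|^{1/2}=1-1/(8\mu^2)+o(\mu^{-2})$, we can fix $\mu$ so that this mean is $1-2\epsilon$ with $\epsilon>0$. Any $x$ with $\prod_ix_i=\mu^m$ satisfies, by the arithmetic–geometric mean and Hölder inequalities,

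$$m\le\sum_i|x_i/\mu|^{1/2}\le\sum_i|\hat\theta_i/\mu|^{1/2}+m^{3/4}(|x-\hat\theta|/\mu)^{1/2}.$$

With probability tending to one, the last sum is at most $(1-\epsilon)m$. On that event $D\ge\mu\epsilon^2\sqrt m$.

**Necessity of independent blocks:** Let $(X_i,Y_i)$, $i\le k$, be independent pairs of standard normal variables with correlation $\varrho\in(0,1)$, and take $\psi=x^Ty$ and $\theta=0$. Define $D$ using the full covariance matrix.

In standardized sum and difference coordinates $(U_+,U_-)$, the level set is the zero set of

$$(1+\varrho)^{1/2}|U_+|-(1-\varrho)^{1/2}|U_-|.$$

This function is $\sqrt2$-Lipschitz. At the data it is, with probability tending to one, at least a positive constant times $\sqrt k$. Hence $D\to\infty$ in probability, and no cutoff that is free of the dimension exists.
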